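\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbf{X}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\htop}{h_{\mathrm{top}}}
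\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Instability and chaos for RDEs]{Instability implies chaos for nondegenerate rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the random attractor of a dissipative rough differential equation in dimension at least two has positive topological entropy as soon as the equation has one unstable hyperbolic stationary point. The diffusion vector fields are assumed to satisfy a generic bracket condition. The noise can be a fractional Brownian motion with any Hurst parameter $H>\frac14$ and any intensity. In particular, an equilibrium that loses its stability gives way to chaos at once. On closed manifolds, we show that a nondegenerate flow of zero entropy whose ergodic invariant measures are all hyperbolic is a north--south flow on a sphere.
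\end{abstract}

\maketitle

\section*{Introduction}

A rough differential equation (RDE) driven by a process with stationary increments generates a random dynamical system \cite{BRS17}, even if its solutions are not Markov processes. The local dynamics of such a system is well understood. Following the work of Mohammed and Scheutzow \cite{MS99} on stochastic differential equations, Ghani Varzaneh and Riedel \cite{GVR23} constructed stable, unstable and center manifolds around stationary points. They deduced local exponential stability when all Lyapunov exponents are negative. \smallskip

The local theory does not tell what becomes of a solution after it has left an unstable stationary point. This is the basic question of \emph{stochastic bifurcation theory}: which global dynamics appears when a Lyapunov exponent turns positive? For an ordinary differential equation the answer is often simple, for instance a pair of new equilibria or a limit cycle. For Brownian noise, Baxendale \cite{Bax94} showed that a new stationary law appears, and the scenarios in \cite[Chapter 9]{Arn98} describe bifurcations in terms of a few new invariant measures. On the other hand, the computations of Keller and Ochs \cite{KO99} for the noisy Duffing--van der Pol oscillator suggest that the attractor can be far more complicated. \smallskip

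We show that complicated dynamics is the rule. Suppose that the dimension $m$ is at least two and that the diffusion vector fields satisfy the bracket condition (H) below, which is generic when the noise has two or more components. Our main result, Theorem \ref{thm:main}, states that \emph{a single unstable hyperbolic stationary point forces the random attractor of a dissipative RDE to have positive topological entropy}. The stationary point may be an equilibrium or a random variable depending on the whole noise path, and it may be replaced by any ergodic invariant measure. Theorem \ref{thm:bif} applies this to an equilibrium whose exponents are shifted by a parameter. Beyond the stability threshold the entropy is positive, with at most $m-1$ exceptional parameter values. Theorem \ref{thm:class} classifies the flows of zero entropy whose ergodic measures are all hyperbolic. In $\R^m$ their attractor is a point. Among closed manifolds they exist only on spheres, where they have one attracting and one repelling stationary point. \smallskip

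These results relate to earlier work as follows.
\begin{itemize}
\item Horseshoes near a saddle of a random system were constructed by Gundlach \cite{Gun95}, who assumes a transverse homoclinic orbit, and by Lu and Wang \cite{LW11}, who perturb an equation that already has a homoclinic loop. We assume no homoclinic orbit and no smallness of the noise. Our theorem also covers completely unstable points.
\item The other known route to chaos starts from a positive exponent of the \emph{stationary law} of a Markov process and the entropy formula of Ledrappier and Young \cite{LY88}. Weak and full horseshoes are deduced from positive entropy in \cite{HL17,HZ23}. Geometric horseshoes are constructed in \cite{LTT25} for nonuniformly expanding maps and in \cite{Ten26} for the random standard map. We make no assumption on the exponents of a stationary law. Our hypothesis can concern one orbit, which carries no entropy and need not be seen by typical solutions.
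\item Positive entropy requires orbits to branch at a positive \emph{rate}. As stressed in \cite{Ten26}, the difficulty is that stable manifolds depend on the future. For fractional noise, the future is moreover not independent of the past. Proposition \ref{prop:branch} overcomes both problems without any mixing estimate. We insert short controls into the noise by Cameron--Martin shifts, in the spirit of Kesten's pattern theorem \cite{Kes63}. We then observe that there are so few ways to branch rarely that a martingale estimate excludes all of them at once.
\item Elworthy and Rosenberg \cite{ER96} derived topological obstructions to the \emph{moment} stability of Brownian flows. Theorem \ref{thm:class} gives an almost sure obstruction. It is a random counterpart of the alternative between Morse--Smale dynamics and horseshoes \cite{Cro10}. Morse--Smale flows exist on every closed manifold, whereas only the simplest one has an analogue under nondegenerate noise.
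\end{itemize}
Two limitations should be noted. We do not treat invariant measures with a zero exponent, and we do not claim that hyperbolicity is typical on closed manifolds. Also, (H) involves the diffusion vector fields only, so it excludes additive noise and scalar noise. \smallskip

Section \ref{sec:RDE} contains the assumptions, the auxiliary lemmas and the branching criterion. In Section \ref{sec:entropy} we prove the three theorems and conclude with examples.

\subsection*{Preliminaries and notation}

\begin{itemize}
\item We fix $\gamma\in(\frac14,\frac13)$. By $\Omega$ we denote the Polish space of geometric $\gamma$-H\"older rough paths over $\R^d$, indexed by $\R$ and identified with their increments. We write $\X$ for the canonical process and $\theta_t$ for the time shift.
\item If $\dot h\in C_c^\infty(\R,\R^d)$, then $T_h\colon\Omega\to\Omega$ is the translation by $h$, see \cite[Section 9.4]{FV10}.
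\item The state space $M$ has dimension $m\geq2$. It is either $\R^m$ or a closed connected Riemannian manifold. In the second case we embed $M$ in a Euclidean space and extend vector fields with compact support.
\item We write $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\D^k$ is the closed unit ball of $\R^k$. The lower density of $J\subset\N$ is $\liminf_n\#(J\cap[1,n])/n$.
\end{itemize}

\section{Rough differential equations}\label{sec:RDE}

We study the equation
\begin{equation}\label{RDE}
\d Z_t=V(Z_t)\,\d\X_t+V_0(Z_t)\,\d t,\qquad V=(V_1,\dots,V_d),
\end{equation}
on $M$. The following assumption is in force throughout the article.

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item The law $\P$ of $\X$ is invariant under all $\theta_t$ and ergodic under $\theta_1$. The norm $\|\X\|_{\gamma,[0,1]}$ has finite moments of all orders. Every $T_h$ preserves the $\P$-null sets.
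\item The vector fields $V_0,\dots,V_d$ are smooth. If $M=\R^m$, then $V\in C_b^\infty$, all derivatives of $V_0$ of positive order are bounded, and $V_0(z)\cdot z\leq c_1-c_2|z|^2$ for some $c_1,c_2>0$.
\item[(H)] There is a finite set $E\subset M$ with the following property. Arbitrary $1$-jets of vector fields, prescribed at any four distinct points of $M\setminus E$, are attained by an element of the Lie algebra generated by $V_1,\dots,V_d$.
\end{itemize}
\end{assumption}

The set $E$ allows for equilibria, that is, for common zeros of all the vector fields.

\begin{example}\label{ex:ass}
\leavevmode
\begin{itemize}
\item A two-sided fractional Brownian motion $B$ with $H\in(\gamma,1)$ satisfies the first condition. Its increments are stationary and mixing, and the norm of its lift has Gaussian tails \cite[Chapter 15]{FV10}. Each $h$ as above with $h(0)=0$ is a Cameron--Martin path, because the Fourier transform $f$ of $\dot h$ satisfies $\int|f(\xi)|^2|\xi|^{2H-1}\,\d\xi<\infty$. The lift of $B+h$ is almost surely the translate of the lift of $B$ \cite[Lemma 15.58]{FV10}.
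\item On $\R^m$, condition (H) holds with $E=\{0\}$ if the diffusion fields include
\begin{equation}\label{fields}
\varepsilon e^{-|z|^2}z^\nu\partial_i,\qquad 2\leq|\nu|\leq9,\quad1\leq i\leq m,
\end{equation}
for some $\varepsilon\neq0$. To prescribe a $1$-jet at $z_1$ and zero jets at $0,z_2,z_3,z_4$, multiply an affine function by the squares of four affine functions, each vanishing at one of these points and not at $z_1$. On a closed manifold, the tangential parts of polynomial fields give (H) with $E=\emptyset$ in the same way. Thus any equation satisfies (H) after arbitrarily small further noise terms are added.
\item If $d\geq2$, condition (H) holds for a residual set of diffusion fields vanishing on $E$. The argument is that of Lobry \cite{Lob72}. Generically $V_1$ and $V_2$ have no common zero outside $E$. Given four points, some $W=V_1+aV_2$ with $a\in\{0,\dots,4\}$ vanishes at none of them. In local coordinates with $W=\partial_1$, the $1$-jets of the brackets $\partial_1^{2l}V_2$, $1\leq l\leq r$, are independent coordinates of the jet of $V_2$. The multijets for which they fail to span have a codimension that tends to infinity with $r$. Hence the multijet transversality theorem applies.
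\end{itemize}
\end{example}

\subsection{Basic objects and auxiliary lemmas}

Equation \eqref{RDE} generates a cocycle $\varphi^t_\omega$, $t\in\R$, of diffeomorphisms of $M$ \cite{BRS17,RS17}. We first construct its attractor.

\begin{lemma}\label{lem:attr}
Let $M=\R^m$. There are $b>0$ and a random variable $R$, with finite moments of all orders and depending only on the increments before time $0$, such that
\begin{equation}\label{absorb}
\langle\varphi^n_\omega z\rangle\leq e^{-bn}\langle z\rangle+R(\theta_n\omega)-1,\qquad n\in\N.
\end{equation}
With $B(\omega)=\{z:\langle z\rangle\leq R(\omega)\}$, the random set
\[
A(\omega)=\bigcap_{n\geq0}\varphi^n_{\theta_{-n}\omega}B(\theta_{-n}\omega)
\]
is nonempty, compact and connected, and $\varphi^1_\omega A(\omega)=A(\theta_1\omega)$. Moreover,
\begin{equation}\label{bounded}
\text{if $z_l\to z$, $n_l\to\infty$ and $(\varphi^{-n_l}_\omega z_l)_l$ is bounded, then $z\in A(\omega)$.}
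\end{equation}
\end{lemma}

\begin{proof}
We use the flow decomposition of \cite{RS17}. Let $\xi_{s,t}$ be the flow of \eqref{RDE} without drift. Given $\varepsilon\in(0,1)$, divide $[0,1]$ into at most $C_\varepsilon(1+\|\X\|_{\gamma,[0,1]})^{1/\gamma}$ intervals on which $|\xi_{s,t}(y)-y|\leq\varepsilon$ and $\|(D\xi_{s,t}(y))^{-1}-I\|\leq\varepsilon$ for all $y$. On such an interval, $Z_t=\xi_{s,t}(y_t)$ with
\[
\dot y=(D\xi_{s,t}(y))^{-1}V_0(\xi_{s,t}(y)).
\]
The right side differs from $V_0(y)$ by $O(\varepsilon\langle y\rangle)$. For small $\varepsilon$ we obtain $\frac{\d}{\d t}\langle y\rangle\leq C-b\langle y\rangle$ with $b>0$. Hence $\langle\varphi^1_\omega z\rangle\leq e^{-b}\langle z\rangle+C(\omega)$, where $C(\omega)\geq1$ depends on the increments in $[0,1]$ and has all moments.

Put $R(\omega)=1+\sum_{k\geq1}e^{-b(k-1)}C(\theta_{-k}\omega)$. Then \eqref{absorb} holds and $\varphi^1_\omega B(\omega)\subset B(\theta_1\omega)$. So $A(\omega)$ is a decreasing intersection of topological balls, and it is invariant. In the situation of \eqref{bounded}, the bound \eqref{absorb} shows for each $k$ that $\varphi^{-k}_\omega z_l\in B(\theta_{-k}\omega)$ for large $l$. Thus $z\in A(\omega)$.
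\end{proof}

On a closed manifold we put $A(\omega)=M$.

\begin{definition}
Let $s_n(\omega,\delta)$ be the largest number of points of $A(\omega)$ whose orbits are pairwise at distance at least $\delta$ at some time in $\{0,\dots,n\}$. The \emph{topological entropy} of \eqref{RDE} is
\[
\htop=\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\,\E\log s_n(\cdot,\delta).
\]
\end{definition}

This is the usual fibre entropy of a random dynamical system, cf.\ \cite{Bog92}.

An \emph{invariant measure} is a probability measure on $\Omega\times M$ with marginal $\P$ that is invariant under $(\omega,z)\mapsto(\theta_1\omega,\varphi^1_\omega z)$. A \emph{stationary point} is a random variable $Y$ with $\varphi^1_\omega Y_\omega=Y_{\theta_1\omega}$ almost surely. This includes the stationary points of \cite{GVR23}. We identify $Y$ with the ergodic invariant measure on its graph.

We need the following estimates from \cite[Section 1]{GVR23}, applied to \eqref{RDE} and to its time reversal. There are $\beta>0$ and a polynomial $Q$ such that, on the unit ball around $z$, the norms of $D\varphi^{\pm1}_\omega$ and their $\beta$-H\"older constants are at most
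\begin{equation}\label{Q}
\exp Q(|z|,\|\X\|_{\gamma,[-1,1]}).
\end{equation}
By Poincar\'e recurrence and \eqref{bounded}, every invariant measure is carried by $A$. Hence $Q$ is integrable with respect to it, and every ergodic invariant measure has finite Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_m$.

\begin{definition}
An ergodic invariant measure is \emph{hyperbolic} if none of its exponents is zero. It is then a \emph{sink} if all exponents are negative, a \emph{source} if all are positive, and a \emph{saddle} otherwise.
\end{definition}

Let $G$ be the group generated by the flows of the linear combinations of $V_1,\dots,V_d$.

\begin{lemma}\label{lem:chow}
The group $G$ maps any four distinct points of $M\setminus E$ to any four distinct points of $M\setminus E$. For $0<u<m$, it maps any two tangent $u$-planes at distinct points of $M\setminus E$ to any other two such planes.
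\end{lemma}

\begin{proof}
Both configuration spaces are connected manifolds, because $m\geq2$. By (H), the lifts of $V_1,\dots,V_d$ to these spaces are bracket generating. The claim follows from the Chow--Rashevskii theorem \cite[Theorem 5.2]{AS04}.
\end{proof}

We shall use both directions of time. From now on, $\psi^n_\omega$ denotes either the \emph{forward cocycle} $\varphi^n_\omega$ over $\vartheta=\theta_1$ or the \emph{backward cocycle} $\varphi^{-n}_\omega$ over $\vartheta=\theta_{-1}$, and $\Theta(\omega,z)=(\vartheta\omega,\psi^1_\omega z)$. Let $\cG_n$ be the $\sigma$-algebra generated by the increments of $\X$ in $(-\infty,n]$ in the first case, and in $[-n,\infty)$ in the second. The next lemma says that any element of $G$ can be inserted into the flow without changing the past.

\begin{lemma}\label{lem:insert}
There is a countable family of translations $\tau=T_h$ that leave all $\cG_0$-measurable functions unchanged and satisfy
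\begin{equation}\label{insert}
\psi^n_{\tau\omega}=\psi^n_\omega\circ g_{\tau,\omega}\qquad\text{for all }n\geq1,
\end{equation}
with diffeomorphisms $g_{\tau,\omega}$. For every $\omega$, each element of $G$ is a $C^1_{\mathrm{loc}}$ limit of maps $g_{\tau,\omega}$.
\end{lemma}

\begin{proof}
The backward cocycle solves the equation with drift $-V_0$ and the reversed rough path. As we shall not use dissipativity, it suffices to treat the forward cocycle.

Each $g\in G$ is the time-one map of $\d Z=V(Z)\,\d k$ for a path $k$ with $\dot k\in C_c^\infty((0,1),\R^d)$. Choose such a $k$ for each $g$ in a countable dense subset of $G$. For $\varepsilon=1/l$, $l\in\N$, let $h(t)=k(t/\varepsilon)$ and $\tau=T_h$. Only increments in $[0,\varepsilon]$ are changed, so \eqref{insert} holds with $g_{\tau,\omega}=(\varphi^\varepsilon_\omega)^{-1}\circ\varphi^\varepsilon_{\tau\omega}$.

After rescaling time, $\varphi^\varepsilon_{\tau\omega}$ is the time-one map of the equation with drift $\varepsilon V_0$ and driver $T_k\X^\varepsilon$, where $\|\X^\varepsilon\|_{\gamma,[0,1]}\leq\varepsilon^\gamma\|\X\|_{\gamma,[0,1]}$. Translations and solution flows depend continuously on the driver \cite[Sections 9.4 and 11.2]{FV10}, and $V_0$ may be cut off outside a large ball. Therefore $\varphi^\varepsilon_{\tau\omega}\to g$ and $(\varphi^\varepsilon_\omega)^{-1}\to\mathrm{id}$ in $C^1_{\mathrm{loc}}$ as $\varepsilon\to0$.
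\end{proof}

The last auxiliary lemma collects the local theory in the form that we need. A \emph{$u$-disc} is a $C^1$ embedding $\D^u\to M$.

\begin{lemma}\label{lem:local}
Let $\mu$ be hyperbolic, with $u$ positive exponents for $\psi$. The following holds for $\mu$-almost every $p=(\omega,z)$.
\begin{itemize}
\item[(i)] If $u=0$, there is a neighbourhood $O_p$ of $z$, homeomorphic to $\R^m$ and measurable in $p$, such that $\psi^1_\omega O_p\subset O_{\Theta p}$ and $\diam\psi^n_\omega O_p\to0$ exponentially.
\item[(ii)] If $0<u<m$, there are a $u$-disc $W^u_p$ and an $(m-u)$-disc $W^s_p$, measurable in $p$, with the following property. Suppose that a $u$-disc $D$ meets $W^s_p$ transversally at a point interior to both. Then there are a $C^1$ neighbourhood $\cA$ of $D$ and numbers $\varepsilon_n\to0$ such that, for all large $n$ and all $D'\in\cA$, some $C^1$ embedding $\sigma\colon\D^u\to\D^u$ satisfies
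\[
\dist_{C^1}\bigl(\psi^n_\omega\circ D'\circ\sigma,\;W^u_{\Theta^np}\bigr)\leq\varepsilon_n.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $Q$ in \eqref{Q} is integrable, the standard construction of Lyapunov charts applies; see \cite[Theorem 4.3.6]{Arn98} and \cite[Theorem S.3.1]{KH95}. One takes a Lyapunov norm at $p$ and rescales the exponential chart at $z$ by a slowly varying radius. This gives $\chi>0$ and, for every $\eta>0$, measurable charts $\Phi_p$ with $\Phi_p(0)=z$ that are uniformly bounded in $C^2$ up to translation. Let $\B=\D^u\times\D^{m-u}$. The maps $F_p=\Phi_{\Theta p}^{-1}\circ\psi^1_\omega\circ\Phi_p$ fix $0$ and have the following properties.
\begin{itemize}
\item The matrix $DF_p(0)$ is block diagonal. It expands the first factor by at least $e^\chi$ and contracts the second by at least $e^{-\chi}$. Its norm and that of its inverse are bounded independently of $p$ and $\eta$.
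\item The derivatives of $F_p$ and $F_p^{-1}$ have $\beta$-H\"older constant at most $\eta$ on $2\B$.
\end{itemize}
Fix a small $\eta$. If $u=0$, take $O_p=\Phi_p(\operatorname{int}\B)$.

Let $0<u<m$. Call the graph of a $C^1$ map $\D^u\to\D^{m-u}$ \emph{admissible} if its slope is at most $\frac12$. We use the graph transform of the Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH95}. The image of an admissible graph under $F_p$, intersected with $\B$, is admissible. There is an invariant measurable family of admissible graphs through $0$, and there is an analogous family for the inverse maps. Their images under $\Phi_p$ are $W^u_p$ and $W^s_p$.

We now argue as in the inclination lemma \cite[Proposition 6.2.23]{KH95}. In the charts, the orbit of the intersection point of $D$ and $W^s_p$ tends to $0$. By transversality, the tangent plane of the image of $D$ at this point eventually has slope at most $\frac14$. A small piece of the image is then a graph of slope at most $\frac12$. Its radius grows by a factor $e^{\chi/2}$ in each step, until it covers $\D^u$. Discs close to $D$ also meet $W^s_p$, and the same constants work for them. So there is $n_0$ such that the $n_0$-th image of each disc in a neighbourhood $\cA$ contains an admissible graph.

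It remains to show that the transforms of admissible graphs approach the invariant ones uniformly in $C^1$. Take points with the same first coordinate on the $n$-th transforms of two admissible graphs. Their backward orbits stay in $\B$ and differ by vectors in the stable cone. Hence, at step $j\leq n$, they are at distance at most $2q^j$, for a constant $q<1$. The difference $\Delta_j$ of the slopes at these points satisfies $\Delta_{j+1}\leq q\Delta_j+Cq^{\beta j}$. Both quantities decay exponentially, which proves (ii).
\end{proof}

\subsection{A branching criterion}

We shall follow \emph{pieces} under the flow. The space $\cP$ of pieces and the countable set $\Sigma$ of reparametrisations will be of one of two kinds.
\begin{itemize}
\item $\cP$ is the space of $u$-discs with the $C^1$ metric, where $0<u<m$. The set $\Sigma$ is dense among the $C^1$ embeddings of $\D^u$ into itself.
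\item $\cP$ is the space of continuous paths $[0,1]\to M$, with the pseudometric that compares only the initial points and the terminal points. The set $\Sigma$ consists of the increasing affine maps of $[0,1]$ into itself with rational coefficients.
\end{itemize}
In both cases $\cP$ is separable and diffeomorphisms act continuously on it by composition. Fix $\kappa,\delta>0$, a compact set $K\subset M$ and a nonempty compact set $\cK\subset\cP\times\cP$.

\begin{definition}
Let $\cN$ be an open neighbourhood of $\cK$.
\begin{itemize}
\item A piece $D$ \emph{splits in $\cN$} if there are $\sigma_1,\sigma_2\in\Sigma$ such that $(D\sigma_1,D\sigma_2)\in\cN$ and the images of $D\sigma_1$ and $D\sigma_2$ lie in $K$, at distance at least $\delta$ from each other.
\item A piece $D$ is \emph{$(\cN,N)$-good at $\omega$} if, for every $n\geq N$, the piece $\psi^t_\omega D$ splits in $\cN$ for at least $\kappa n$ times $t\in\{1,\dots,n\}$.
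\item A set $\cA\subset\cP$ is \emph{good at $\omega$} if for every $\cN$ there is $N$ such that all pieces in $\cA$ are $(\cN,N)$-good at $\omega$.
\end{itemize}
\end{definition}

The event that all pieces of an open set are $(\cN,N)$-good is co-analytic; for paths, use the uniform topology to see this. Also, $\cK$ has a countable base of neighbourhoods. Hence the events below are measurable for the completion of $\P$.

\begin{proposition}\label{prop:branch}
Let $\psi$ be the backward cocycle, or let $M$ be closed. Suppose that for almost every $\omega$ and every $(D_1,D_2)\in\cK$ there is $g\in G$ such that $gD_1$ and $gD_2$ have neighbourhoods that are good at $\omega$. Then $\htop>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: given the past, every pair has a chance to be good.}
Let $\cU_1,\cU_2,\dots$ be the products of two nonempty sets from a countable base of $\cP$. Let $S_i$ be the event that both factors of $\cU_i$ are good, and fix a version $p_i$ of $\P(S_i\mid\cG_0)$. We claim that, almost surely, the sets $\cU_i$ with $p_i(\omega)>0$ cover $\cK$.

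The event $\bigcup_i(S_i\cap\{p_i=0\})$ is null, and so are its preimages under the translations $\tau$ of Lemma \ref{lem:insert}. Take $\omega$ outside these preimages for which the hypothesis holds, and let $(D_1,D_2)\in\cK$. By Lemma \ref{lem:insert}, some $g_{\tau,\omega}$ maps $D_1$ and $D_2$ into open sets that are good at $\omega$. It then maps the factors of some $\cU_i\ni(D_1,D_2)$ into these sets. By \eqref{insert}, $\tau\omega\in S_i$. Hence $p_i(\omega)=p_i(\tau\omega)>0$, as claimed.

Since $\cK$ is compact, there are $I\in\N$, $\rho>0$ and $\Omega_0\in\cG_0$ with $\P(\Omega_0)>1-\kappa/4$ such that, on $\Omega_0$, the sets $\cU_i$ with $i\leq I$ and $p_i\geq\rho$ cover $\cK$. Let $\cN$ be the intersection of all those unions of sets among $\cU_1,\dots,\cU_I$ that contain $\cK$. This is an open neighbourhood of $\cK$. For $\omega\in\Omega_0$, every pair in $\cN$ lies in some $\cU_i$ with $i\leq I$ and $p_i(\omega)\geq\rho$.

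\smallskip
\emph{Step 2: approximation by a finite part of the future.}
Put $a=\rho\kappa/8$. Let $S_i^N$ be the event that all pieces in both factors of $\cU_i$ are $(\cN,N)$-good. These events increase with $N$, and their union contains $S_i$. Choose $N,w\in\N$ and $W_i\in\cG_w$ such that
\[
r=\sum_{i\leq I}\Bigl(1_{S_i\setminus S_i^N}+1_{S_i\triangle W_i}+\P(S_i\triangle W_i\mid\cG_0)\Bigr)
\]
has mean less than $a$. With $\eta_i=1_{W_i}-\P(W_i\mid\cG_0)$ we have
\begin{equation}\label{success}
1_{S_i^N}\geq\rho+\eta_i-r\qquad\text{on }\{p_i\geq\rho\}.
\end{equation}
Some $S_i$ with $i\leq I$ has positive probability. After increasing $N$, we can therefore fix a deterministic piece $D^0$ that is $(\cN,N)$-good with positive probability.

\smallskip
\emph{Step 3: one estimate for all sparse codes.}
A \emph{code} is a finite or infinite sequence $(t_j,k_j)_{j\geq1}$ with integers $0=t_0<t_1<t_2<\cdots$ and $k_j\in\{1,2\}$. It determines pieces $D^j$ by the following rule.

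Suppose that $D^j$ is defined. Consider the times $t>t_j$, with $t\leq t_{j+1}$ if the code has a next entry. Call $t$ an \emph{opportunity} if $\vartheta^t\omega\in\Omega_0$ and $\psi^{t-t_j}_{\vartheta^{t_j}\omega}D^j$ splits in $\cN$. At an opportunity, select the first splitting pair in a fixed enumeration of $\Sigma^2$. Select also the first index $i_t\leq I$ such that this pair lies in $\cU_{i_t}$ and $p_{i_t}(\vartheta^t\omega)\geq\rho$. If $t_{j+1}$ is an opportunity, let $D^{j+1}$ be piece number $k_{j+1}$ of the selected pair. Otherwise stop, so that there are no later opportunities.

For a fixed code, the event that $t$ is an opportunity and the index $i_t$ are $\cG_t$-measurable. Put $\zeta_t=\eta_{i_t}(\vartheta^t\omega)$ at opportunities and $\zeta_t=0$ at other times. Then $|\zeta_t|\leq1$, $\E(\zeta_t\mid\cG_t)=0$, and $\zeta_t$ is $\cG_{t+w}$-measurable. Azuma's inequality, applied to each residue class modulo $w$, gives for $n\geq w$
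\[
\P\Bigl(\sum_{t\leq n}\zeta_t<-an\Bigr)\leq w\exp\Bigl(-\frac{a^2n}{4w}\Bigr).
\]
The sum depends only on the entries of the code with $t_j\leq n$. Choose
\[
0<c<\min\{\rho\kappa/4,\ \kappa/(8N)\}
\]
so small that $\sum_{l\leq cn}\binom nl2^l\leq\exp(a^2n/(8w))$ for large $n$. By the Borel--Cantelli lemma, almost surely and for all large $n$,
\begin{equation}\label{allcodes}
\sum_{t\leq n}\zeta_t\geq-an\qquad\text{for every code with at most $cn$ entries in $[1,n]$.}
\end{equation}
By the ergodic theorem we also have, almost surely and for all large $n$,
\begin{equation}\label{birkhoff}
\sum_{t=1}^nr(\vartheta^t\omega)\leq an,\qquad\#\{1\leq t\leq n:\vartheta^t\omega\notin\Omega_0\}\leq\kappa n/4.
\end{equation}

\smallskip
\emph{Step 4: the tree.}
Fix $\omega$ for which \eqref{allcodes} and \eqref{birkhoff} hold and $D^0$ is $(\cN,N)$-good. Call an opportunity $t$ \emph{successful} if $\vartheta^t\omega\in S^N_{i_t}$. Build a code recursively: $t_{j+1}$ is the first successful opportunity after $t_j$, if there is one, and $k_{j+1}$ is arbitrary. These codes depend on the future of the noise, but \eqref{allcodes} holds for all codes at once. By construction, each $D^j$ is $(\cN,N)$-good at $\vartheta^{t_j}\omega$.

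Let $n$ be large, and suppose that one of these codes has only $l\leq cn$ entries in $[1,n]$. They divide $[1,n]$ into at most $l+1$ intervals. By goodness, such an interval of length $L$ contains at least $\kappa L-N$ times at which the current piece splits. By \eqref{birkhoff}, the number of opportunities in $[1,n]$ is at least
\[
\kappa n-(l+1)N-\kappa n/4\geq\kappa n/2.
\]
Exactly $l$ of them are successful. Summing \eqref{success} over the opportunities gives
\[
l\geq\rho\kappa n/2-2an=\rho\kappa n/4>cn,
\]
a contradiction. So, for all large $n$, each of these codes has more than $cn$ entries in $[1,n]$. In particular, every sequence $(k_j)\in\{1,2\}^\N$ gives an infinite code.

For such a sequence, the preimages under $\psi^{t_j}_\omega$ of the images of the $D^j$ are nested nonempty compact sets. Pick a point in their intersection. Its orbit lies in $K$ at all times $t_j$, $j\geq1$, so the point belongs to $A(\omega)$. For $M=\R^m$ this follows from \eqref{bounded}, since $\psi$ is then the backward cocycle. Two sequences that first differ at index $j$ have the same $t_j$, and the corresponding orbits are at distance at least $\delta$ at time $t_j$. If $j\leq\lceil cn\rceil$, then $t_j\leq n$.

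Thus, with positive probability and for all large $n$, we have $s_n(\omega,\delta)\geq2^{cn}$ in the forward case and $s_n(\theta_{-n}\omega,\delta)\geq2^{cn}$ in the backward case. Fatou's lemma and stationarity give $\htop>0$.
\end{proof}

\section{Instability and entropy}\label{sec:entropy}

We now apply Proposition \ref{prop:branch}, with discs for saddles and with paths for sinks and sources. We then deduce the bifurcation theorem and the classification.

\subsection{Positive entropy}

The application to paths does not involve Lyapunov exponents.

\begin{lemma}\label{lem:paths}
Let $\psi$ be the backward cocycle, or let $M$ be closed. Suppose that there are a compact set $K_0$ and $\delta_0>0$ with the following property. For almost every $\omega$ there are nonempty open sets $O_1,O_2\subset M$ such that the times $t$ with
\[
\psi^t_\omega O_1\subset K_0\qquad\text{and}\qquad\dist(\psi^t_\omega O_1,\psi^t_\omega O_2)\geq\delta_0
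\]
have lower density greater than $\frac12$. Then $\htop>0$.
\end{lemma}

\begin{proof}
Let $\cP$ be the space of paths, $\kappa=\frac12$ and $\delta=\delta_0/(4(\#E+4))$. Let $K$ be the closed $(\delta_0+\delta)$-neighbourhood of $K_0$. Let $\cK$ consist of the pairs of paths whose four end points lie in $K$ and are at distance at least $\delta$ from each other and from $E$. This set is compact for the end point pseudometric.

Consider a path from a point $z\in K_0$ to a point at distance at least $\delta_0$ from $z$. It meets the spheres around $z$ of radii $4\delta l$, $1\leq l\leq\#E+4$. Each point of $E$ is at distance less than $\delta$ from at most one of them. So four of the spheres, with radii $r_1<r_2<r_3<r_4$, are at distance at least $\delta$ from $E$. The path has a subpath that joins the first two spheres within the shell between them. It has another that joins the last two within their shell. These subpaths form a pair in $\cK$, and their images are at distance at least $4\delta$. Approximating their parameter intervals by rational ones, we see that the path splits in every neighbourhood of $\cK$.

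Consequently, the open set of paths from $O_1$ to $O_2$ is good at $\omega$. Given $(D_1,D_2)\in\cK$, Lemma \ref{lem:chow} provides $g\in G$ that maps both initial points into $O_1$ and both terminal points into $O_2$. Proposition \ref{prop:branch} applies.
\end{proof}

\begin{theorem}[Instability implies chaos]\label{thm:main}
Under Assumption \ref{ass}, we have $\htop>0$ in each of the following cases.
\begin{itemize}
\item[(i)] There is a saddle.
\item[(ii)] $M=\R^m$ and there is a source.
\item[(iii)] $M$ is closed, and there are two different sinks or a sink that is not a stationary point. The same holds with sources in place of sinks.
\end{itemize}
In particular, if $M=\R^m$, then any hyperbolic stationary point with a positive Lyapunov exponent forces the attractor to have positive topological entropy.
\end{theorem}

\begin{proof}
(i) Let $\psi$ be the backward cocycle. The saddle $\mu$ has $u$ positive exponents for $\psi$, where $0<u<m$. Let $\cP$ be the space of $u$-discs. Fix two affine embeddings $\sigma_\pm$ of $\D^u$ into itself with disjoint images. The pair $(W^u_p\sigma_+,W^u_p\sigma_-)$ is a random element of the Polish space of pairs of discs with disjoint images. So there is a compact set $\cK$ of such pairs for which
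\[
L=\{p:(W^u_p\sigma_+,W^u_p\sigma_-)\in\cK\}
\]
has measure $\mu(L)>\frac12$. Let $2\delta$ be the least distance between the two discs of a pair in $\cK$. Let $K$ be a compact neighbourhood of the union of all these discs, and let $\kappa=\frac12$.

For almost every $\omega$ there is $z$ such that $p=(\omega,z)$ satisfies Lemma \ref{lem:local}(ii) and the times $t$ with $\Theta^tp\in L$ have density $\mu(L)$. Let a $u$-disc $D$ meet $W^s_p$ transversally at a point interior to both, and let $\cA$ be the neighbourhood given by that lemma. Fix a neighbourhood $\cN$ of $\cK$. For all large $t$ with $\Theta^tp\in L$, every $\psi^t_\omega D'$ with $D'\in\cA$ splits in $\cN$. To see this, take $\sigma$ from the lemma and approximate $\sigma\sigma_\pm$ by elements of $\Sigma$. Hence $\cA$ is good at $\omega$.

Now let $(D_1,D_2)\in\cK$. Choose an interior point outside $E$ on each disc, and choose two distinct interior points of $W^s_p$ outside $E$. By Lemma \ref{lem:chow}, some $g\in G$ maps the first two points to the other two, and the tangent planes of the discs to planes transverse to $W^s_p$. Then $gD_1$ and $gD_2$ have good neighbourhoods, and Proposition \ref{prop:branch} applies.

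(ii) The source $\mu$ is a sink for the backward cocycle $\psi$. Choose $R_0$ with $\mu(|z|\leq R_0)>\frac12$, and let $K_0$ be the closed ball of radius $R_0+1$. For almost every $\omega$, take a typical point $p=(\omega,z)$ and put $O_1=O_p$. By Lemma \ref{lem:local}(i) and the ergodic theorem, $\psi^t_\omega O_1\subset K_0$ for a set of times of lower density greater than $\frac12$. Let $O_2$ be an open ball whose closure does not meet $A(\omega)$. By \eqref{bounded}, $\psi^t_\omega O_2$ is eventually disjoint from any given bounded set. Lemma \ref{lem:paths} applies with $\delta_0=1$.

(iii) Let $\mu$ and $\mu'$ be sinks for $\psi$, possibly equal, with disintegrations $\mu_\omega$ and $\mu'_\omega$. The measure $\nu=\mu_\omega\otimes\mu'_\omega\,\P(\d\omega)$ is invariant for the motion of two points. It is carried by the diagonal only if $\mu_\omega=\mu'_\omega$ is almost surely a Dirac mass. Under the hypothesis, $\nu$ therefore has an ergodic component $\nu'$ for which, almost surely, the two points $z,z'$ are different and both satisfy Lemma \ref{lem:local}(i). The marginal of $\nu'$ on $\Omega$ is $\P$, since $\P$ is ergodic. Choose $\delta_0$ with $\nu'(\dist(z,z')>2\delta_0)>\frac12$. Lemma \ref{lem:paths} applies with $K_0=M$ and the contracting neighbourhoods of a typical pair. Sources are sinks for the backward cocycle, so they are covered as well.
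\end{proof}

\subsection{Bifurcation and zero entropy}

Let $M=\R^m$ and $V_0(0)=\dots=V_d(0)=0$. Denote by $\lambda_1\geq\dots\geq\lambda_m$ the exponents of the equilibrium $0$. Fix a smooth compactly supported vector field $W$ with $W(z)=z$ near $0$, and consider the family
\begin{equation}\label{family}
\d Z_t=V(Z_t)\,\d\X_t+\bigl(V_0+\alpha W\bigr)(Z_t)\,\d t,\qquad\alpha\in\R.
\end{equation}

\begin{theorem}[Direct transition to chaos]\label{thm:bif}
Under Assumption \ref{ass}, the following holds for \eqref{family}.
\begin{itemize}
\item[(i)] If $\alpha>-\lambda_1$ and $\alpha\notin\{-\lambda_2,\dots,-\lambda_m\}$, then $\htop>0$.
\item[(ii)] Let $\alpha<-\lambda_1$, and suppose that $G$ can map every bounded set into every neighbourhood of $0$. Then, almost surely, $A(\omega)=\{0\}$ and $\varphi^n_\omega\to0$ uniformly on bounded sets. In particular, $\htop=0$.
\end{itemize}
\end{theorem}

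\begin{proof}
Equation \eqref{family} satisfies Assumption \ref{ass} for every $\alpha$. The parameter multiplies the linearised flow at $0$ by $e^{\alpha t}$, so the exponents become $\lambda_i+\alpha$. In case (i), the equilibrium is a saddle or a source, and Theorem \ref{thm:main} applies.

In case (ii), let $S$ be the event that $\varphi^n_\omega\to0$ uniformly on $B(\omega)$. For almost every $\omega$, Lemma \ref{lem:local}(i) gives a neighbourhood of $0$ on which $\varphi^n_\omega\to0$ uniformly. By the hypothesis and Lemma \ref{lem:insert} for the forward cocycle, some $g_{\tau,\omega}$ maps $B(\omega)$ into this neighbourhood. Since $B(\tau\omega)=B(\omega)$, we get $\tau\omega\in S$. Countably many preimages of $S$ thus cover almost all of $\Omega$, and so $\P(S)>0$.

Almost surely, $\theta_n\omega\in S$ for infinitely many $n$. By \eqref{absorb}, $\varphi^n_\omega$ maps any bounded set into $B(\theta_n\omega)$ for all large $n$. Hence every bounded set is contracted to $0$. In particular, the stationary sequence $\max\{|z|:z\in A(\theta_n\omega)\}$ tends to zero, so it vanishes almost surely.
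\end{proof}

Our last theorem describes all flows that are hyperbolic and not chaotic.

\begin{theorem}[Classification]\label{thm:class}
Let Assumption \ref{ass} hold. Suppose that $\htop=0$ and that every ergodic invariant measure is hyperbolic.
\begin{itemize}
\item[(i)] If $M=\R^m$, then $A(\omega)$ is almost surely a single point.
\item[(ii)] If $M$ is closed, then it is homeomorphic to a sphere and the flow is \emph{north--south}. That is, there are stationary points $Y^+$ and $Y^-$, a sink and a source, such that almost surely
\[
\dist(\varphi^{\pm n}_\omega z,\,Y^\pm_{\theta_{\pm n}\omega})\to0\qquad\text{exponentially, for every }z\neq Y^\mp_\omega.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We use that every nonempty invariant random compact set carries an invariant measure \cite[Theorem 1.6.13]{Arn98}, and hence an ergodic one. By ergodicity of $\P$, an invariant random compact set that carries no ergodic invariant measure is therefore almost surely empty.

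(i) By Theorem \ref{thm:main}, every ergodic invariant measure is a sink. Consider the points of $A(\omega)$ that have no neighbourhood whose forward images shrink to diameter zero. They form an invariant random compact set. By Lemma \ref{lem:local}(i) it carries no sink, so it is empty. Thus $A(\omega)$ is covered by finitely many shrinking open sets. As it is connected, $\diam A(\theta_n\omega)\to0$. By stationarity, $\diam A(\omega)=0$ almost surely.

(ii) By Theorem \ref{thm:main}, there is no saddle, there is at most one sink $Y^+$, and there is at most one source $Y^-$. Both are stationary points if they exist. With $p=(\omega,Y^+_\omega)$ and $\psi$ the forward cocycle, put
\[
U^+(\omega)=\bigcup_{n\geq0}(\psi^n_\omega)^{-1}O_{\Theta^np},
\]
and put $U^+(\omega)=\emptyset$ if there is no sink. If it is nonempty, this invariant open set is an increasing union of open $m$-cells. It is therefore homeomorphic to $\R^m$ \cite{Bro61}. Its compact subsets converge to $Y^+$ exponentially. Define $U^-(\omega)$ in the same way from $Y^-$ and the backward cocycle.

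The complement of $U^+\cup U^-$ is compact and invariant, and it carries neither $Y^+$ nor $Y^-$. It is therefore empty. Since $M$ is not homeomorphic to $\R^m$, both $Y^+$ and $Y^-$ exist, and $M\setminus U^+(\omega)$ is a nonempty compact subset of $U^-(\omega)$. Its backward images are the sets $M\setminus U^+(\theta_{-n}\omega)$, and their maximal distance to $Y^-_{\theta_{-n}\omega}$ tends to zero. By stationarity, $M\setminus U^+(\omega)=\{Y^-_\omega\}$ almost surely. In the same way, $M\setminus U^-(\omega)=\{Y^+_\omega\}$. Finally, $M$ is the one-point compactification of $U^+(\omega)\cong\R^m$, so it is a sphere.
\end{proof}

\begin{remark}
Conversely, the only ergodic invariant measures of a north--south flow are $Y^+$ and $Y^-$. Its entropy is then zero by the variational principle \cite{Bog92}. On any closed manifold other than a sphere, Theorem \ref{thm:class} shows that a nondegenerate equation has positive entropy or an ergodic invariant measure with a zero exponent.
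\end{remark}

We conclude with an example on each side of the alternative.

\begin{example}
Let $V_0$ be a drift on $\R^m$ as in Assumption \ref{ass}, with a hyperbolic zero at the origin. Consider
\[
\d Z_t=V_0(Z_t)\,\d t+\varepsilon e^{-|Z_t|^2}\sum_{i=1}^m\ \sum_{2\leq|\nu|\leq9}Z_t^\nu e_i\,\d\mathbf{B}^{\nu,i}_t,
\]
where the $B^{\nu,i}$ are independent fractional Brownian motions with Hurst parameter $H>\frac14$ and $\varepsilon\neq0$. Condition (H) holds by Example \ref{ex:ass}. The span of the fields \eqref{fields} contains $-e^{-|z|^2}|z|^2z$, whose flow maps every bounded set into any neighbourhood of $0$. The exponents at $0$ are the real parts of the eigenvalues of $DV_0(0)$.

By Theorem \ref{thm:bif}, the attractor is $\{0\}$ if all eigenvalues have negative real part, and it has positive entropy otherwise. For instance, $V_0$ may be a planar double-well gradient field with its saddle at $0$, or a planar field with a limit cycle around a repelling focus. These flows have zero entropy, and they become chaotic for every $\varepsilon\neq0$.
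\end{example}

\begin{example}
North--south flows do occur under (H). Let $M=S^m$, let $\X$ be a Stratonovich Brownian motion and let $V_0=0$. As diffusion fields take the gradients of the $m+1$ coordinate functions, together with $\varepsilon$ times a family that satisfies (H). For $\varepsilon=0$ the flow is conformal, and It\^o's formula gives $\E\log\|D_z\varphi^{\pm1}\|=-m/2$ for every $z$. For small $\varepsilon$ these expectations remain negative, uniformly in $z$. Ergodic stationary laws of the forward and the backward Markov process therefore yield a sink and a source.

Let $C(\omega)$ be the set of points that have no neighbourhood shrinking in backward time. It is compact, nonempty and invariant, it depends only on the past, and it omits a neighbourhood of a typical point of the source. As $G$ contains the identity component of the M\"obius group, it can map $C(\omega)$ into any open set. As in the proof of Theorem \ref{thm:bif}(ii), $\diam C(\theta_n\omega)\to0$ with positive probability, so $C(\omega)$ is a single point. The same holds with time reversed. The two points carry the sink and the source. The complement of each is connected and covered by open sets that shrink in the corresponding direction of time, so it is the basin of the other point. Hence the flow is north--south.
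\end{example}

\end{document}
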